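\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{The Painlev\'e property, particle paths and integrability\\ for equations of Camassa-Holm type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Painlev\'e tests single out the Camassa-Holm and Degasperis-Procesi equations from the $b$-family, but they give only necessary conditions for the Painlev\'e property. We prove that these two equations have the property itself, globally, in particle coordinates, and that no other member of a larger family with three complex parameters has it even locally. We also show that along each particle path of a real classical solution of either equation, bounded together with two space derivatives, the velocity extends meromorphically to the whole complex time plane. Finally, we prove that the weak Painlev\'e expansion is consistent and convergent for every rational $b>1$.
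\end{abstract}

\section{Introduction}

Kowalevski found her integrable top by asking when the motion of a rigid body is meromorphic in complex time \cite{kow}. Her argument had two parts. Local expansions restricted the parameters, and an explicit integration then showed that the solutions really are meromorphic. For partial differential equations (PDEs) the first part has become an algorithm, the test of Weiss, Tabor and Carnevale \cite{wtc}. The second part has been carried out much less often. Examples are the work of Ward on the self-dual Yang-Mills equations \cite{ward} and of Domrin on soliton equations such as Korteweg--de Vries \cite{dom1,dom2}.

Here we carry out both parts for the family
\begin{equation}\label{fam}
u_t-u_{xxt}+\kappa u_x+a\,uu_x=b\,u_xu_{xx}+uu_{xxx},\qquad a,b,\kappa\in\C .
\end{equation}
The case $a=b+1$ is the $b$-family. It contains the Camassa-Holm equation \cite{ch} at $b=2$ and the Degasperis-Procesi equation \cite{dp,dhh} at $b=3$. The Fornberg-Whitham equation is $(a,b,\kappa)=(1,3,1)$.

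In the variables $x,t$ the strong Painlev\'e tests reject all of these equations, as Gilson and Pickering showed \cite{gp}. Hone's review \cite{hone} considers two remedies for the $b$-family. The first is the weak Painlev\'e test \cite{weak}, which allows expansions
\begin{equation}\label{lead}
u\sim \dot f(t)+\alpha(t)\,(x-f(t))^{\mu},\qquad \mu=\frac{2}{b+1},
\end{equation}
for rational $b>1$. The resonance condition is known to hold for $b=2,3$, while checking it for all rational $b$ is regarded in \cite{hone} as intractable. The second remedy is a reciprocal transformation \cite{hw} to
\begin{equation}\label{recip}
(p^{-1})_T+\big(p(\log p)_{XT}+p^b\big)_X=0 .
\end{equation}
The strong test applied to (\ref{recip}) selects $b=2,3$, with $b=\pm1$ left to the reader in \cite{hone}. Barnes and Hone later showed that, for $b=2,3$, the scaling reduction of (\ref{recip}) is a case of Painlev\'e III, and that otherwise it is not of Painlev\'e type \cite{bh}. The same two equations are picked out by multiscale and symmetry methods \cite{dp,mn}.

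The singularity analysis just described concerns formal series or special solutions. Other exact results apply under particular boundary conditions. For decaying solutions of the Camassa-Holm equation there are formulae in terms of Fredholm determinants \cite{mck,li}, and the periodic problem is treated in \cite{cm}. Schiff constructed Camassa-Holm solutions with $u-u_{xx}$ of one sign from a loop group \cite{schiff}. For the Degasperis-Procesi equation, Szmigielski and Zhou proved the Painlev\'e property of the ordinary differential equations (ODEs) for finitely many peakons \cite{sz}.

Our results apply to general solutions. Section 2 defines a global and a local Painlev\'e property for (\ref{fam}) in particle coordinates, and states that each holds precisely when $(a,b)=(3,2)$ or $(4,3)$. Necessity is proved in section 3 and sufficiency in section 4. In section 5 we prove that, for these two equations, the velocity of each particle is meromorphic in time on all of $\C$. This requires only boundedness, with no assumption of decay, periodicity, sign or analyticity. Section 6 settles the resonance condition for (\ref{lead}) for all rational $b>1$ and proves convergence. The last section lists some questions that remain open.

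\section{The Painlev\'e property in particle coordinates}

With $D=\partial_t+u\partial_x$, equation (\ref{fam}) reads
\begin{equation}\label{mat}
Du_{xx}+b\,u_xu_{xx}=Du+\big(\kappa+(a-1)u\big)u_x .
\end{equation}
Its characteristics are the lines $t=\mathrm{const}$ and the particle paths $dx/dt=u$. We take these as coordinate lines. Put $T=t$ and let $X$ be any label for the paths, so that
\begin{equation}\label{dx}
dx=q\,dX+u\,dT,\qquad q=x_X .
\end{equation}
Then $D=\partial_T$ and $\partial_x=q^{-1}\partial_X$. In terms of $v=u_x$ and $m=u-u_{xx}$, equation (\ref{mat}) becomes the polynomial system
\begin{equation}\label{sys}
\begin{aligned}
u_X&=qv, &\qquad q_T&=qv,\\
v_X&=q(u-m), & m_T&=-\big(bm+(a-b-1)u+\kappa\big)v .
\end{aligned}
\end{equation}
Solutions of (\ref{sys}) are always assumed to have $q\not\equiv0$. Where $q\ne0$, the closed form (\ref{dx}) leads back to (\ref{fam}).

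If $a=b+1$ and $\kappa=0$, then $mq^b$ depends on $X$ alone. Where $bm\neq0$ the label can be chosen so that $mq^b=-1$, and then $p=1/q$ satisfies (\ref{recip}). The system (\ref{sys}) is more general, since it needs no conservation law and allows $m$ to vanish.

A holomorphic solution near $(X_0,T_0)$ is determined by its {\it characteristic data}: the values of $q,m$ on $T=T_0$ and of $u,v$ on $X=X_0$. Singularities of these data propagate along characteristics even for linear equations. We ask that all other singularities be poles.

\stmt{Definition 2.1. The global Painlev\'e property:}{The system (\ref{sys}) has this property if the following holds for all simply connected domains $\Omega_1\ni X_0$ and $\Omega_2\ni T_0$ in $\C$. Every solution holomorphic near $(X_0,T_0)$, whose characteristic data extend holomorphically to $\Omega_1$ and $\Omega_2$ respectively, extends meromorphically to $\Omega_1\times\Omega_2$.}

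\stmt{Definition 2.2. The local Painlev\'e property:}{The system (\ref{sys}) has this property if the following holds. Let a solution be meromorphic in a convex domain $B\subset\C^2$, and let $O\in\partial B$. Suppose that each of the two characteristic lines through $O$ contains a point of $B$ where the solution is holomorphic. Then the solution extends meromorphically to a neighbourhood of $O$.}

The local property excludes the behaviour that Painlev\'e tests are designed to detect (compare \cite{ward}). Suppose that a solution is holomorphic, and possibly many-valued, off a smooth non-characteristic curve $\mathcal S$. Taking $B$ to be a small ball tangent to $\mathcal S$, we see that the solution is in fact single-valued and meromorphic across $\mathcal S$.

\stmt{Theorem 2.3.}{For $a,b,\kappa\in\C$ the following are equivalent:
\begin{itemize}
\item[(i)] $(a,b)=(3,2)$ or $(a,b)=(4,3)$;
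\item[(ii)] the system (\ref{sys}) has the global Painlev\'e property;
\item[(iii)] the system (\ref{sys}) has the local Painlev\'e property.
\end{itemize}}

In particular, in case (i) entire characteristic data give a solution that is meromorphic on $\C^2$.

\medskip\noindent{\bf Proof that (ii) implies (iii).} Put $O$ at the origin, and let $\Sigma\subset B$ be the polar set. By hypothesis there are points $(X_1,0)$ and $(0,T_1)$ in $B\setminus\Sigma$, so $\Sigma$ meets each axis in a discrete set. By convexity, if $(X_0,T_0)$ is close to $(X_1/2,T_1/2)$, then the segments joining it to $(0,T_0)$ and to $(X_0,0)$ lie in $B$.

For almost every such $(X_0,T_0)$ the segments miss $\Sigma$. For the ends on the axes this follows from discreteness. For the other points it holds because the set $\{(X/s,T):(X,T)\in\Sigma,\ 0<s\le1\}$ and its analogue for $T$ have real dimension at most three.

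Now let $\Omega_1,\Omega_2$ be thin convex neighbourhoods of $[0,X_0]$ and $[0,T_0]$. Then (ii) gives a meromorphic extension to $\Omega_1\times\Omega_2$, which contains $O$. It agrees with the original solution on the connected set $B\cap(\Omega_1\times\Omega_2)$. \done

\section{Painlev\'e analysis of the ODE reductions}

In this section we assume (iii) and deduce (i). Following Ablowitz, Ramani and Segur \cite{ars}, we examine reductions to ODEs. Travelling waves alone are not enough, so we use a family that deforms them. For the $b$-family it consists of the travelling wave and scaling reductions studied in \cite{bh}.

Let the constants $u_0,h,\delta,g$ satisfy
\begin{equation}\label{con}
h=\kappa+(a-1)u_0,\qquad (a-1)g+h\delta=0 .
\end{equation}
Note that $h$ can be chosen freely when $a\neq1$. Put $\theta=(1+\delta T)^{-1}$ and $Z=X+\int_0^T\theta\,dT$, and set
\begin{equation}\label{ans}
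u=u_0+gT\theta+\theta W(Z),\quad v=\theta Y(Z),\quad q=W(Z),\quad m=u-\theta Q(Z).
\end{equation}
We have $\theta_T=-\delta\theta^2$, $(T\theta)_T=\theta^2$ and $\kappa+(a-1)(u_0+gT\theta)=h\theta$. Hence (\ref{sys}) reduces to
\begin{equation}\label{ode}
W'=WY,\qquad Y'=WQ,\qquad Q'=-bYQ+(aW+h)Y+\delta(Q-W)+g,
\end{equation}
where the prime denotes $d/dZ$. Differentiation shows that
\begin{equation}\label{K}
K=WQ+\tfrac12(b-1)Y^2-\tfrac12aW^2-hW-\delta Y
\quad\text{satisfies}\quad K'=gW-\delta W^2 .
\end{equation}

\stmt{Lemma 3.1.}{If (iii) holds, then every local solution of (\ref{ode}) with $W\not\equiv0$ extends meromorphically to $\C$.}

\pf As (\ref{ode}) is autonomous, we may start at $Z=0$. Suppose that the largest disc $|Z|<R$ on which the solution is meromorphic has finite radius, and let $|Z_1|=R$. Near $O=(Z_1,0)$ the region $|Z(X,T)|<R$ has smooth boundary, so it contains a small ball $B$ tangent to that boundary at $O$. Since $dZ=dX+dT$ at $O$, both characteristic lines through $O$ enter $B$, and $Z$ is non-constant on each. Thus (iii) applies to (\ref{ans}). Restricting the extension to $T=0$ continues $W,Y,Q$ meromorphically across $Z_1$. Since $Z_1$ was arbitrary, $R$ is not maximal. \done

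We combine the lemma with a small parameter, as in Painlev\'e's $\alpha$-method and the perturbative test of \cite{cfp}. The constraint (\ref{con}) is satisfied by
\begin{equation}\label{eps}
(\delta,g)=\epsilon\,(1-a,\,h)\quad(a\neq1),\qquad (\delta,g)=\epsilon\,(0,1)\quad(a=1).
\end{equation}
Take a solution for $\epsilon=0$ and a circle $\Gamma$ that avoids its poles, and fix the initial values at one point of $\Gamma$. For small $\epsilon$ the solution continues along $\Gamma$ and depends holomorphically on $\epsilon$. By Lemma 3.1 it returns to its initial value. So its derivative with respect to $\epsilon$ is also single-valued near $\Gamma$.

\medskip\noindent{\bf Step 1: the case $a=0$, $b\neq0$.} Choose $h=2b$. For $\epsilon=0$ there is the solution $W=Z^{-2}$, $Y=-2/Z$, $Q=2$. Write its first variation in $\epsilon$ as $(Z^{-2}\eta,Y_1,Q_1)$. Then
$$
\eta'=Y_1,\qquad Z^2Y_1'=2\eta+Q_1,\qquad Q_1'=\frac{2b}{Z}Q_1+2+2b-\frac1{Z^2}.
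$$
These functions have Laurent expansions near $|Z|=1$. Let $c$ be the coefficient of $Z^{-1}$ in $Q_1$. The first two equations give $Q_1=(Z^2\eta'-2Z\eta)'$, so $c=0$. The terms in $Z^{-2}$ of the third give $(2b+1)c=1$. This contradiction excludes the case.

\medskip\noindent{\bf Step 2: travelling waves.} From now on $a\ne0$ or $b=0$. Take $\epsilon=0$, so that $K$ is constant, and put $p=1/W$. If $(p')^2=F(p)$, then (\ref{K}) becomes
$$
(b+1)F-p\,\frac{dF}{dp}=a+2hp+2Kp^2 .
$$
Thus every non-constant solution of
\begin{equation}\label{F}
(p')^2=F(p)=\frac{a}{b+1}+\frac{2h}{b}\,p+\frac{2K}{b-1}\,p^2+\gamma p^{b+1}
\end{equation}
gives a solution of (\ref{ode}), and so is meromorphic on $\C$. Here $K$ and $\gamma$ are arbitrary. When $b+1=j\in\{0,1,2\}$, the expression $p^j/(b+1-j)$ is to be replaced by $-p^j\log p$. We take $K\gamma\neq0$, and also $h\ne0$ unless $(a,\kappa)=(1,0)$.

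Suppose that $\int dp/\sqrt F$ converges along a path to infinity in the plane of $\log p$ that avoids the zeros of $F$. Then $Z$ tends to a finite limit $Z_1$, and by analytic continuation the meromorphic function $p(Z)$ takes the values along the path as $Z\to Z_1$. Recall also that $|p'|^2$ is comparable with $|p|^{2-2/l}$ at a zero of order $l$, and with $|p|^{2+2/l}$ at a pole of order $l$. There are four cases.

\begin{itemize}
\item If $b=\pm1$, or if $b=0$ and $h\neq0$, then a logarithm is present in $F$. So $\log p$ is rational in $p$ and $p'$, and $p$ can have no zeros. But the integral converges as $p\to0$, which produces a zero.
\item If $b$ is not real, follow $|p|=1$ in the direction in which $|p^{b+1}|$ grows exponentially. The integral converges, but $p$ has no limit, which is impossible.
\item If $b<-1$, the integral converges as $p\to0$. This gives a zero with $2-2/l=b+1<0$, which is also impossible.
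\item If $b>-1$ and $b\ne0,1$, then $F\to a/(b+1)\neq0$ as $p\to0$, so $p$ has a simple zero. By (\ref{F}), $p^{b+1}$ is a polynomial in $p$ and $p'$. Hence $b$ is an integer, and $b\ge2$. The integral then converges as $p\to\infty$, giving a pole of order $2/(b-1)$. So $b=2$ or $3$.
\end{itemize}

We are left with $b\in\{2,3\}$, $a\neq0$, and with $(a,b,\kappa)=(1,0,0)$.

\medskip\noindent{\bf Step 3: a residue condition.} In the remaining cases $F$ is a polynomial with $F(0)=\nu^2=a/(b+1)\neq0$. Take the travelling wave with $p=\nu Z+O(Z^2)$, and let $\Gamma$ be a small circle around $Z=0$. For the perturbed solution $K$ is single-valued, so (\ref{K}) gives
$$
\oint_\Gamma(gW-\delta W^2)\,dZ=0 .
$$
Divide by $\epsilon$ and let $\epsilon\to0$. If $a=1$, we obtain $\Res W=0$ for the travelling wave, whereas $\Res W=1/\nu$. So $a\neq1$, and therefore $b\in\{2,3\}$ and $h\neq0$. Now $p=\nu Z+hZ^2/(2b)+O(Z^3)$, which gives $\Res W^2=-h/(b\nu^3)$. The condition becomes
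$$
0=h\Res W+(a-1)\Res W^2=\frac h\nu\Big(1-\frac{(a-1)(b+1)}{ab}\Big).
$$
Hence $a=b+1$, and (iii) implies (i). \done

The Fornberg-Whitham equation shows why the last step is needed. Its travelling waves are generically elliptic functions of $Z$, and it fails only when they are perturbed.

The proof also covers the normalized equation (\ref{recip}), including $b=\pm1$. Indeed, for $a=b+1$, $\kappa=0$ and $b\neq0$, the solutions (\ref{ans}) have $mq^b=Ce^{\delta X}$ with $C$ constant. In Step 1, where $b=-1$, we have $C=1$ at $\epsilon=0$. In Step 2 we have $C=\gamma(b-1)/2$, or $C=-K$ if $b=1$. So the change of label that normalizes $mq^b$ is everywhere locally biholomorphic, and does not affect the proof of Lemma 3.1.

\section{Lax pairs and factorization}

We now show that (i) implies (ii). The method combines Krichever's nonlinear d'Alembert formula \cite{kri} with the meromorphic dependence of a Riemann-Hilbert problem on parameters. The latter principle is well known (see \cite{mal,sw,dom2}), and we prove the version that we need.

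Let $J(z,\lambda)$ be an invertible matrix, holomorphic for $z$ in a domain $\Omega\subset\C^d$ and $\lambda$ in an annulus containing the circle $|\lambda|=r$. We say that $J$ {\it factorizes} at $z$ if $J=M_-^{-1}M_+$ on this circle, where $M_+(\lambda)$ is holomorphic and invertible for $|\lambda|\le r$, and $M_-(\lambda)$ is so for $r\le|\lambda|\le\infty$.

\stmt{Lemma 4.1.}{Suppose that $J$ factorizes at some point of $\Omega$. Then there is a meromorphic matrix $N(z)$ on $\Omega$ which is holomorphic, and equal to $M_-(\infty)^{-1}M_+(0)$, at every point where $J$ factorizes.}

\pf Let $\Pi$ be the projection onto non-negative powers of $\lambda$ in the space of $L^2$ vector functions on the circle. The Toeplitz operators $\mathcal T(z)f=\Pi(Jf)$ on the range of $\Pi$ depend holomorphically on $z$. They are Fredholm, since their symbols are continuous and invertible. Where $J$ factorizes, $\mathcal T(z)$ has the inverse $f\mapsto M_+^{-1}\Pi(M_-f)$.

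The analytic Fredholm theorem \cite{zkkp} states that a holomorphic family of Fredholm operators on a domain in $\C^d$, invertible at one point, has a meromorphic inverse. Apply $\mathcal T(z)^{-1}$ to constant vectors and evaluate at $\lambda=0$. This gives a meromorphic matrix, which is holomorphic and equal to $M_+(0)^{-1}M_-(\infty)$ wherever $J$ factorizes. Its inverse is $N$. \done

Let $a=b+1$ with $b\in\{2,3\}$. Adding $\kappa/b$ to $u$ and $m$, and $\kappa T/b$ to $x$, removes $\kappa$, so we take $\kappa=0$. In particle coordinates the Lax pairs of \cite{ch,dhh} take the form
\begin{equation}\label{lax}
\Psi_X=q\bL\Psi,\qquad \Psi_T=\bV\Psi,
\end{equation}
with
$$
\bL=\begin{pmatrix}0&1\\ \frac14+\lambda m&0\end{pmatrix},\qquad
\bV=\frac12\begin{pmatrix}v&\lambda^{-1}\\ u+\frac14\lambda^{-1}&-v\end{pmatrix}\qquad(b=2),
$$
$$
\bL=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda m&1&0\end{pmatrix},\qquad
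\bV=\begin{pmatrix}v&0&\lambda^{-1}\\ u&\lambda^{-1}&0\\ v&u&\lambda^{-1}-v\end{pmatrix}\qquad(b=3).
$$
Given the equations for $u_X$, $v_X$ and $q_T$ in (\ref{sys}), the matrix $(q\bL)_T-\bV_X+q[\bL,\bV]$ has only one entry left, namely $\lambda q(m_T+bvm)$ in the lower left corner. So (\ref{lax}) is compatible.

We use three features of these matrices.
\begin{itemize}
\item $\bL$ is polynomial in $\lambda$, and $\bV$ is polynomial in $\lambda^{-1}$.
\item $\bV$ is lower triangular at $\lambda=\infty$.
\item At $\lambda=0$, $\bL$ is a constant matrix $\bL_0$ with spectrum $\Lambda=\{-\frac12,\frac12\}$ or $\{-1,0,1\}$. The eigenvector for $k\in\Lambda$ is the column $e_k$ with entries $(1,k)$ or $(1,k,k^2)$.
\end{itemize}

\noindent{\bf Proof that (i) implies (ii).} On a small bidisc around $(X_0,T_0)$, let $\Phi(X,T)$ be the matrix solution of (\ref{lax}) that equals the identity at the centre. Put
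$$
M_+=\Phi(X,T)\Phi(X_0,T)^{-1},\qquad M_-=\Phi(X,T)\Phi(X,T_0)^{-1}.
$$
The matrix $M_+$ solves the first equation in (\ref{lax}) and is the identity at $X=X_0$. So it is entire and invertible in $\lambda$, and
$$
M_+(0)=\exp(\xi\bL_0),\qquad \xi=\int_{X_0}^Xq\,dX .
$$
Similarly $M_-$ solves the second equation and is the identity at $T=T_0$. So it is entire and invertible in $\lambda^{-1}$, and $M_-(\infty)$ is lower triangular. Now consider
$$
J=M_-^{-1}M_+=\Phi(X,T_0)\,\Phi(X_0,T)^{-1}.
$$
Each factor on the right solves a linear ODE whose coefficients involve only the characteristic data. Hence $J$ extends to an invertible holomorphic matrix on $\Omega_1\times\Omega_2\times(\C\setminus\{0\})$. Lemma 4.1 gives a matrix $N$ that is meromorphic on $\Omega_1\times\Omega_2$.

On the bidisc, triangularity shows that the first component of $Ne_k$ is $e^{k\xi}/M_-(\infty)_{11}$. Taking $k=\max\Lambda$, we find that
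\begin{equation}\label{exi}
e^{\xi}=\frac{(Ne_k)_1}{(Ne_{k-1})_1}
\end{equation}
extends meromorphically to $\Omega_1\times\Omega_2$. The same is then true of
$$
q=\xi_X,\qquad u=u(X_0,T)+\xi_T,\qquad v=q_T/q,\qquad m=u-v_X/q .
$$
This completes the proof of Theorem 2.3. \done

Since $x=\xi+\int u(X_0,T)\,dT$, the function $e^x$ is meromorphic as well. This gives a rigorous form of the weak Painlev\'e property in the original variables.

\stmt{Corollary 4.2.}{Assume (i), and take a solution as in Definition 2.1 with $q(X_0,T_0)\neq0$. Near any point of $\Omega_1\times\Omega_2$ at which $e^x$ is holomorphic and non-zero, $u$ satisfies a non-trivial polynomial equation with coefficients holomorphic in $(x,t)$. Thus $u(x,t)$ has only finitely many branches there.}

\pf On the line $X=X_0$ the matrix $J$ factorizes, with $M_+$ the identity. By (\ref{exi}), $\xi$ is therefore holomorphic near $\{X_0\}\times\Omega_2$. On that line $\xi_X=q(X_0,T_0)\exp\int_{T_0}^Tv\,dT\neq0$. So $e^x$ is a non-constant function of $X\in\Omega_1$ for every $T\in\Omega_2$. By the Weierstrass preparation theorem, $(X,T)\mapsto(x,T)$ is a finite branched covering near the given point. The symmetric functions of the values of $u$ on its sheets are meromorphic in $(x,t)$. \done

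\section{Particle paths in complex time}

Kowalevski's question can also be asked about real waves, which need not be analytic in $x$. Their values on a particle path are not known in advance, so Theorem 2.3 does not apply. We replace those data by solutions of the spectral problem that are distinguished by their growth in $x$. For small $\lambda$ these exist for any bounded $m$. (Toeplitz operators built from Weyl functions were used by Kotani for the Korteweg--de Vries equation \cite{kot}.)

\stmt{Theorem 5.1.}{Let $(a,b)=(3,2)$ or $(4,3)$, and $\kappa\in\R$. Let $u$ be a real solution of (\ref{fam}) on $\R\times[0,t_*]$, $t_*>0$, such that $u$, $u_x$, $u_{xx}$ are bounded and of class $C^1$. Let $x(X,T)$ be the particle path with $x(X,0)=X$. Then for each $X\in\R$, the function $e^{x(X,T)}$ and the values of $u$, $u_x$, $u_{xx}$ along the path extend to meromorphic functions of $T\in\C$.}

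\pf As before we may take $\kappa=0$.

\medskip\noindent{\bf Step 1: distinguished solutions.} At fixed time, $\psi=\exp\int_0^x\rho\,dx$ is the first component of a solution of $\Psi_x=\bL\Psi$ when
$$
\rho_x+\rho^2-\tfrac14=\lambda m\quad(b=2),\qquad
\rho_{xx}+3\rho\rho_x+\rho^3-\rho=\lambda m\quad(b=3).
$$
Let $\mathcal B^l$ be the Banach space of complex functions on $\R$ with bounded continuous derivatives up to order $l$. Each left-hand side is a polynomial map $\mathcal B^{b-1}\to\mathcal B^0$ that vanishes at the constants $k\in\Lambda$. Its derivative at $k$ is
$$
\prod_{j\in\Lambda\setminus\{k\}}(\partial_x+k-j),
$$
which is an isomorphism because each $k-j$ is real and non-zero. The holomorphic inverse function theorem gives solutions
$$
\rho_k=k+\lambda\sigma_k+O(\lambda^2),\qquad |\rho_k-k|\le\tfrac14,
$$
holomorphic for $|\lambda|<2r$, where $r>0$ depends only on $\sup|m|$.

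The corresponding vector solutions are $\Psi_k=\psi_kE_k$, where the column $E_k$ has entries $(1,\rho_k)$ or $(1,\rho_k,\rho_{k,x}+\rho_k^2)$. Let $E$ be the matrix with columns $E_k$. Since $E_k=e_k+O(\lambda)$ uniformly, we can shrink $r$ so that $E$ is always invertible.

For $b=2$ the equation $(\partial_x+2k)\sigma_k=m$ has the unique bounded solution $\sigma_k=2ku-v$. For $b=3$ we have $(\partial_x+2k)\sigma_k=ku-v$. This follows from $\sigma_0=-u$ if $k=0$, and from $(\partial_x+k)(ku-v)=m$ if $k=\pm1$. In both cases the first component of $\bV E_k$ is therefore
\begin{equation}\label{om}
\omega_k=\frac{c_k}{\lambda}+ku+O(\lambda),\qquad c_k=\tfrac12k\ \ (b=2),\qquad c_k=k^2\ \ (b=3).
\end{equation}

\medskip\noindent{\bf Step 2: the flow preserves these solutions up to scale.} Fix $0<|\lambda|<2r$. Let $M_-(X,T)$ solve $\partial_TM_-=\bV M_-$ and equal the identity at $T=0$. Put $\Psi=M_-\Psi_k|_{T=0}$. By compatibility, $\Psi$ solves the spatial equation at each time $T\in[0,t_*]$. Both $\bV$ and $x-X$ are bounded uniformly in $X$, so
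$$
|\Psi|\le \mathrm{const}\cdot e^{kx+|x|/4},\qquad x\in\R .
$$
Expand $\Psi$ in the basis $\Psi_j$ at time $T$, and note that $e^{jx-|x|/4}\le|\psi_j|\le e^{jx+|x|/4}$. Distinct elements of $\Lambda$ differ by at least one. So letting $x\to+\infty$ excludes $j>k$, and letting $x\to-\infty$ excludes $j<k$. Hence $\Psi$ is a non-zero multiple of $E_k$.

Now fix $X$, and write $E(T,\lambda)$ for the value of $E$ along the path. Since $E_k$ is $\Psi$ divided by its first component, it is continuous in $(T,\lambda)$ for $\lambda\neq0$. By Cauchy's formula the same holds at $\lambda=0$. The first component of $\Psi$ has logarithmic $T$-derivative $\omega_k$, so
\begin{equation}\label{evol}
M_-(T,\lambda)E(0,\lambda)=E(T,\lambda)\,\mathrm{diag}\Big(\exp\int_0^T\omega_k\,dT\Big).
\end{equation}

\medskip\noindent{\bf Step 3: factorization.} Define
$$
J(T,\lambda)=E(0,\lambda)\,\mathrm{diag}\big(e^{-c_kT/\lambda}\big).
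$$
This matrix is entire in $T$ and depends only on the initial data. For $0\le T\le t_*$, equation (\ref{evol}) says that $J=M_-^{-1}M_+$, where
$$
M_+=E(T,\lambda)\,\mathrm{diag}\Big(\exp\int_0^T(\omega_k-c_k/\lambda)\,dT\Big).
$$
By (\ref{om}), $M_+$ is holomorphic and invertible for $|\lambda|\le r$. As in section 4, $M_-$ is entire and invertible in $\lambda^{-1}$. So Lemma 4.1 gives a matrix $N(T)$ that is meromorphic on $\C$.

The matrix $M_-(\infty)$ is lower triangular with first entry $q^{(b-1)/2}$, and $\int_0^Tu\,dT=x-X$. Hence for $0\le T\le t_*$ the first row of $N$ is
$$
N_{1,k}=q^{(1-b)/2}e^{k(x-X)},\qquad k\in\Lambda .
$$
Thus $e^{x-X}$ is a ratio of two entries. Also $1/q$ equals $N_{1,1/2}N_{1,-1/2}$ for $b=2$, and $N_{1,0}$ for $b=3$. Both functions therefore extend meromorphically to $\C$, and so do $u=x_T$, $v=q_T/q$ and $m=m(X,0)q^{-b}$. \done

This conclusion is false for the $b$-family when $b\in\R\setminus\{-1,0,2,3\}$. In (\ref{F}), the three functions multiplying $h,K,\gamma$ have non-zero Wronskian at $p=1$. So real constants with $hK\gamma\neq0$ can be chosen to make $F$ positive between two simple zeros near $p=1$. The result is a smooth periodic travelling wave. The velocity of a particle in it is $u_0+1/p(T+\mathrm{const})$, and Step 2 of section 3 shows that this function is not meromorphic on $\C$.

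\section{Weak Painlev\'e expansions}

We return to the variables $x,t$ and the behaviour (\ref{lead}). For rational $b>1$ there are coprime positive integers $j,l$ with
$$
n:=\frac{2}{b-1}=\frac jl,\qquad \mu=\frac{n}{n+1}=\frac{j}{j+l}.
$$
Put $\phi=x-f(t)$, and seek a solution
\begin{equation}\label{pui}
u=\dot f+w,\qquad w=\sum_{i\ge0}\alpha_i(t)\,\phi^{\mu+i/(j+l)} .
\end{equation}
The resonances $-1$, $0$, $2(1-\mu)$ were found in \cite{hone}. The last occurs at $i=2l$, which is unbounded as $b$ varies. However, the earlier coefficients do not have to be computed.

\stmt{Theorem 6.1.}{Let $b>1$ be rational and $a,\kappa\in\C$. Let $f$, $\alpha_0$, $\alpha_{2l}$ be arbitrary functions, holomorphic near $t_0$, with $\alpha_0(t_0)\neq0$. Then (\ref{fam}) has a unique formal solution (\ref{pui}). It converges for small $|\phi|$ and $|t-t_0|$.}

\pf In the variables $\phi,t$, equation (\ref{mat}) is
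\begin{equation}\label{cons}
\partial_\phi\Big(w_{\phi t}+ww_{\phi\phi}+\frac1nw_\phi^2-\frac a2w^2-\big(\kappa+(a-1)\dot f\big)w\Big)=\ddot f+w_t .
\end{equation}
The terms of order $\phi^{2\mu-3}$ cancel by the choice of $\mu$. For $r=i/(j+l)>0$, the terms of order $\phi^{2\mu-3+r}$ express
$$
r(r+1)(r+2\mu-2)\,\alpha_0\alpha_i
$$
in terms of $f$, the earlier coefficients and their derivatives. This determines $\alpha_i$ unless $i=2l$. In that case the order is $\phi^{-1}$. The left side of (\ref{cons}) has no such term because it is a derivative, and the right side has no negative powers. So the resonance condition holds identically, and the formal solution exists and is unique.

For convergence we reduce the problem to the Cauchy-Kowalevski theorem, a strategy used for Laurent-type expansions in \cite{jp}. Here the appropriate independent variable is $s=1/u_x$. Consider the following system for $u,x,R,P$ as functions of $s$ and $t$, where $\sigma=n^{-1}-s^2P$:
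\begin{equation}\label{ck}
\begin{aligned}
u_s&=s^{n-1}R/\sigma, &\qquad R_s&=nsPR/\sigma-(R/\sigma)_t,\\
x_s&=s\,u_s, & P_s&=u_s\big(su_t+s^nR+\kappa+(a-1)u\big).
\end{aligned}
\end{equation}
Put $s=z^l$, so that $s^n=z^j$ and $s^{n-1}ds=lz^{j-1}dz$. Then (\ref{ck}) is a Cauchy-Kowalevski system in $z$ whose coefficients are holomorphic at $z=0$. It has a holomorphic solution with
$$
x=f,\qquad u=\dot f,\qquad R=R_0(t)\neq0,\qquad P=P_0(t)\qquad\text{at } z=0,
$$
for any holomorphic $R_0$ and $P_0$.

We check that this yields a solution of (\ref{fam}). From (\ref{ck}),
$$
(u-x_t-s^nR)_s=s^{n-1}\frac R\sigma\,(1-n\sigma-ns^2P)=0 .
$$
The initial values then give $u-x_t=s^nR=\sigma x_s$. For small $z\neq0$ we may use $x,t$ as local coordinates. We find that $u_x=1/s$, and that in the variables $s,t$ the operator $D$ is $\partial_t+\sigma\partial_s$. Hence
\begin{equation}\label{P}
Du_x+\frac1nu_x^2=P,\qquad P_x=Du+\big(\kappa+(a-1)u\big)u_x .
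\end{equation}
Differentiating the first equation in $x$ and using $1+2/n=b$ gives (\ref{mat}).

It remains to match the free functions. By (\ref{ck}),
$$
\phi=\mu R_0z^{j+l}(1+O(z)),\qquad w=R_0z^j(1+O(z)).
$$
Choose $c=(\mu\alpha_0)^{1/l}$ and $R_0=c^{j+l}/\mu$. Then $\phi^{1/(j+l)}=cz(1+O(z))$ can be inverted holomorphically. So $w$ is a convergent series of the form (\ref{pui}), with leading coefficient $R_0c^{-j}=\alpha_0$.

Finally, (\ref{P}) gives $P=w_{\phi t}+ww_{\phi\phi}+w_\phi^2/n$. The terms of order $\phi^0$ read
$$
P_0=2(1-\mu)(3-2\mu)\,\alpha_0\alpha_{2l}+\cdots,
$$
where the omitted terms involve only the $\alpha_i$ with $i<2l$, and so are fixed by $f$ and $\alpha_0$. Thus $P_0$ can be chosen to give any $\alpha_{2l}$. By uniqueness, the convergent series is the prescribed formal solution. \done

The curve $\phi=0$ satisfies $dx/dt=u$, so it is a characteristic of (\ref{fam}). Theorem 6.1 shows that the expansion around it imposes no condition on $a$, on $\kappa$, or on the rational number $b>1$. In particular, it cannot distinguish the two integrable cases from the others.

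\section{Outlook}

For the family (\ref{fam}), the change of variables allowed in the Ablowitz-Ramani-Segur conjecture is supplied by the characteristics. In those coordinates the Painlev\'e property holds for exactly the two equations known to be integrable.

Several questions are not settled here. We have not decided whether the conclusion of Theorem 5.1 fails for the $b$-family at $b=0$ and $b=-1$. Corollary 4.2 says nothing about singularities that are approached only as $(X,T)$ leaves every compact subset of $\Omega_1\times\Omega_2$. It would also be natural to try the arguments of sections 4 and 5 on the peakon equations with cubic nonlinearity, since they depend mainly on the behaviour of the Lax pair at $\lambda=0$ and $\lambda=\infty$.

\begin{thebibliography}{99}
\bibitem{ars} M.J. Ablowitz, A. Ramani and H. Segur, J. Math. Phys. {\bf 21} (1980) 715--721.
\bibitem{bh} L.E. Barnes and A.N.W. Hone, Similarity reductions of peakon equations: the $b$-family, arXiv:2201.00265.
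\bibitem{ch} R. Camassa and D.D. Holm, Phys. Rev. Lett. {\bf 71} (1993) 1661--1664.
\bibitem{cm} A. Constantin and H.P. McKean, A shallow water equation on the circle, Comm. Pure Appl. Math. {\bf 52} (1999) 949--982.
\bibitem{cfp} R. Conte, A.P. Fordy and A. Pickering, Physica D {\bf 69} (1993) 33--58.
\bibitem{dhh} A. Degasperis, D.D. Holm and A.N.W. Hone, Theoret. Math. Phys. {\bf 133} (2002) 1463--1474.
\bibitem{dp} A. Degasperis and M. Procesi, Asymptotic integrability, in {\it Symmetry and Perturbation Theory}, World Scientific (1999) 23--37.
\bibitem{dom1} A.V. Domrin, Meromorphic extension of solutions of soliton equations, Izv. Math. {\bf 74} (2010) 461--480.
\bibitem{dom2} A.V. Domrin, Holomorphic solutions of soliton equations, Trans. Moscow Math. Soc. {\bf 82} (2021) 193--258.
\bibitem{gp} C. Gilson and A. Pickering, J. Phys. A {\bf 28} (1995) 2871--2888.
\bibitem{hone} A.N.W. Hone, Painlev\'e tests, singularity structure and integrability, arXiv:nlin/0502017.
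\bibitem{hw} A.N.W. Hone and J.P. Wang, Inverse Problems {\bf 19} (2003) 129--145.
\bibitem{jp} N. Joshi and J.A. Petersen, Nonlinearity {\bf 7} (1994) 595--602.
\bibitem{kot} S. Kotani, Construction of KdV flow: a unified approach, Peking Math. J. {\bf 6} (2023).
\bibitem{kow} S. Kowalevski, Acta Math. {\bf 12} (1889) 177--232.
\bibitem{kri} I.M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, Dokl. Akad. Nauk SSSR {\bf 253} (1980) 288--292.
\bibitem{li} L.-C. Li, Factorization problem on the Hilbert-Schmidt group and the Camassa-Holm equation, arXiv:math/0601156.
\bibitem{mal} B. Malgrange, Sur les d\'eformations isomonodromiques I, in {\it Mathematics and Physics}, Progr. Math. {\bf 37}, Birkh\"auser (1983) 401--426.
\bibitem{mck} H.P. McKean, Fredholm determinants and the Camassa-Holm hierarchy, Comm. Pure Appl. Math. {\bf 56} (2003) 638--680.
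\bibitem{mn} A.V. Mikhailov and V.S. Novikov, J. Phys. A {\bf 35} (2002) 4775--4790.
\bibitem{weak} A. Ramani, B. Dorizzi and B. Grammaticos, Phys. Rev. Lett. {\bf 49} (1982) 1539--1541.
\bibitem{schiff} J. Schiff, The Camassa-Holm equation: a loop group approach, arXiv:solv-int/9709010.
\bibitem{sw} G. Segal and G. Wilson, Publ. Math. IH\'ES {\bf 61} (1985) 5--65.
\bibitem{sz} J. Szmigielski and L. Zhou, Shock creation and Painlev\'e property of colliding peakons in the Degasperis-Procesi equation, arXiv:1302.1377.
\bibitem{ward} R.S. Ward, Phys. Lett. A {\bf 102} (1984) 279--282.
\bibitem{wtc} J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. {\bf 24} (1983) 522--526.
\bibitem{zkkp} M.G. Zaidenberg, S.G. Krein, P.A. Kuchment and A.A. Pankov, Banach bundles and linear operators, Russian Math. Surveys {\bf 30}:5 (1975) 115--175.
\end{thebibliography}

\end{document}
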